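\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\cal O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\begin{document}

\title{Dupin hypersurfaces in five-dimensional space
and hyperelliptic curves of genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each curvature circle of a Dupin hypersurface in $E^5$ with four distinct
principal curvatures carries a spectral curve of arithmetic genus four.
We classify the hypersurfaces for which one such curve is nonsingular, or,
equivalently, for which one focal variety is not uniruled. Up to Lie sphere
transformations they form an explicit five-parameter family, indexed by
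hyperelliptic curves of genus three with antipodal branch points.
\end{abstract}

\section{Introduction}

Consider a connected hypersurface $M^4\subset E^5$ with position vector
${\bf r}$, unit normal ${\bf n}$ and four distinct radii of curvature $w^i$,
so that $X_i{\bf r}=w^iX_i{\bf n}$ for the principal vector fields $X_i$.
It is a {\em Dupin hypersurface} if $X_iw^i=0$ for all $i$; its curvature
lines are then circles. Oriented spheres are the points (centre, radius) of
the Minkowski space $\R^{5,1}$. Its conformal compactification is the Lie
quadric in $\PP^7$, and its conformal transformations are the Lie sphere
transformations. (Locally, an inversion makes all $w^i$ finite.) In terms of
the null vector $\xi=(-{\bf n},1)$, the curvature spheres are
$K_i=({\bf r},0)+w^i\xi$, and
\begin{equation}
X_jK_i=(w^i-w^j)X_j\xi+(X_jw^i)\,\xi .
\label{dK}
\end{equation}
So the Dupin condition means that each $K_i$ sweeps out a three-dimensional
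spacelike submanifold $N_i$, the {\em focal manifold}, whose points label the
curvature circles of the $i$-th family. By a theorem of Cecil, Chi and Jensen
\cite{CCJ}, a connected Dupin hypersurface with a constant number of distinct
principal curvatures is analytic and lies in an irreducible algebraic
hypersurface. The complex Zariski closure of $N_i$ is therefore an irreducible
threefold, which we call a {\em focal variety}.

Dupin surfaces in $E^3$ are the classical cyclides, and the local
classification in $E^4$ is due to Pinkall \cite{P1}. In $E^5$ the problem has
been solved only in special situations. Niebergall \cite{N} and Cecil and
Jensen \cite{CJ} studied irreducible hypersurfaces whose Lie curvature (the
cross-ratio of the $w^i$) is constant, and arrived at isoparametric ones; see
\cite{const} for recent work under this assumption. Hypersurfaces with
curvature line coordinates were treated in \cite{RT}, \cite{DFT}. Compact
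examples with nonconstant Lie curvature were obtained by deforming
isoparametric hypersurfaces \cite{PT}, \cite{MO}. We refer to \cite{Cecil}
for a recent survey.

Here we solve the problem in the case of general position, in the following
sense. The normal space of a focal manifold $N$ at a point has signature
$(2,1)$. Its null lines can be parametrized by a quadratic polynomial $\xi(t)$
with $\la\xi',\xi'\ra=1$ (a prime always means $d/dt$). The shape operator
$A(t)$ in the direction $\xi(t)$ is a symmetric $3\times3$ matrix, quadratic
in $t$. We define the {\em spectral curve} of the corresponding circle by
\begin{equation}
\Gamma:\quad \det(\kappa-A(t))=0,
\label{spec}
\end{equation}
with coordinates $(1/t,\kappa/t^2)$ at infinity. It has arithmetic genus four.
It is Lie invariant, since a conformal map only rescales $A(t)$ and adds a
scalar quadratic polynomial. General position means that $\Gamma$ is
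nonsingular for at least one circle. This never happens for reducible
hypersurfaces, for constant Lie curvature, or in the presence of curvature
line coordinates (Remark 2).

The hypersurfaces in general position turn out to have an elementary
description. Fix nonzero $s_1,\dots,s_4\in\C$ such that the eight numbers
$s_j$ and $s_{j+4}=-1/\bar s_j$ are distinct. These are the ends of four
diameters of the Riemann sphere. For $z\in\C^4$ define
${\bf a},{\bf b}\in\C^4$ by
\begin{equation}
a_j=z_j-\bar s_j\bar z_j,\qquad b_j=s_jz_j+\bar z_j,
\label{ab}
\end{equation}
and let ${\cal X}$ be the set of $z$ for which ${\bf a},{\bf b}$ are
orthonormal. Identifying $\Lambda^2\C^4$ with $\R^6\otimes\C$ as in the
Appendix, put
\begin{equation}
{\bf r}+i{\bf n}=\sqrt2\ {\bf a}\wedge{\bf b}.
\label{model}
\end{equation}
This gives a hypersurface ${\bf r}$ in $S^5$, possibly with wave front
singularities, with normal ${\bf n}$. Our main result (Theorem 2) is that the
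following properties of a Dupin hypersurface with four distinct principal
curvatures are equivalent:

\medskip
\noindent (a) at least one focal variety is not uniruled, that is, not covered
by rational curves;

\noindent (b) the spectral curve of at least one curvature circle is
nonsingular;

\noindent (c) the hypersurface is Lie equivalent to an open part of
(\ref{model}).
\medskip

\noindent The four diameters, up to rotation, are a complete invariant, so
there are five moduli. To the best of our knowledge these Dupin hypersurfaces
are new. We do not classify the degenerate hypersurfaces, all of whose
spectral curves are singular; for them we prove only that all focal varieties
are uniruled.

The use of the Hermitian and Pl\"ucker products on $\Lambda^2\C^4$ to produce
curvature spheres appears, for surfaces in $E^3$ and signature $(2,2)$, in
\cite{Fer}. Orthonormal pairs like ${\bf a},{\bf b}$ encode closed polygons in
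\cite{HK}. The description of pencils on a hyperelliptic curve by triples of
polynomials goes back to Jacobi; for genus three see \cite{Stoll}.

Section 2 is devoted to the hypersurfaces (\ref{model}). In section 3 we derive
a third order equation for a focal manifold with nonsingular spectral curve.
It contains a parameter $\lambda$, which turns out to be a signed count of
branch points. In section 4 a comparison of two focal manifolds gives
$\lambda=\pm1$. The classification is completed in section 5.

\section{A twistor construction of Dupin hypersurfaces}

Put $z_{j+4}=\bar z_j$, $\psi_j=(1,s_j)$ and $\psi_{j+4}=(-\bar s_j,1)$, so that
$\psi_j$ is proportional to $(1,s_j)$ for all eight $j$. Then
\begin{equation}
(a_j,b_j)=z_j\psi_j+z_{j+4}\psi_{j+4},\qquad
(\bar b_j,-\bar a_j)=z_j\psi_j-z_{j+4}\psi_{j+4}.
\label{rows}
\end{equation}
Let $\Psi(z)$ be the $4\times2$ matrix with columns ${\bf a},{\bf b}$. Since
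$\psi_j$ and $\psi_{j+4}$ are orthogonal and of equal length,
\begin{equation}
{\rm tr}\,\Psi(z)^\dagger\Psi(\tilde z)\in\R\qquad\mbox{for all }z,\tilde z.
\label{lagr}
\end{equation}
On ${\cal X}$ the form $(d{\bf a},{\bf a})+(d{\bf b},{\bf b})$ is thus both real
and imaginary. It vanishes, and (\ref{model}) is a Legendre map (see the
Appendix).

With $c_j=1$ and $c_{j+4}=-\bar s_j^{\,2}$, the equations $({\bf a},{\bf b})=0$,
$|{\bf a}|=|{\bf b}|$ of the cone over ${\cal X}$ become
\begin{equation}
\sum_{j=1}^8c_js_j^kz_j^2=0,\qquad k=0,1,2.
\label{quadrics}
\end{equation}
By the Vandermonde determinant, a nonzero solution has at least four nonzero
coordinates, and ${\cal X}$ is a smooth compact four-manifold. If $z$ and
$\tilde z$ give the same contact element, then $\Psi(\tilde z)=\Psi(z)g$ with
$g\in SU(2)$. Both rows in (\ref{rows}) are multiplied by $g$, so
$\tilde z_j\psi_j=z_j\psi_jg$ for all $j$. Hence $g$ has four distinct
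eigendirections, and $g=\pm1$. The same argument applies in the Lie algebra,
so (\ref{model}) embeds ${\cal X}/\pm1$. With $SL(2,\C)$ in place of $SU(2)$, it
shows that the complexified map is also injective up to sign.

Let $\nu(s)=(1-s^2,\ i(1+s^2),\ 2s)$ parametrize the null cone in $\C^3$. We
call a polynomial $P(s)$ of formal degree $2m$ {\em real} if
$P(s)=(-s^2)^m\overline{P(-1/\bar s)}$. Equivalently, it is the value at
$\nu(s)$ of a real form of degree $m$. For example, the octic
$$
f(s)=\prod_{j=1}^4(s-s_j)(1+\bar s_js)
$$
is real. Given a real quartic $\varphi$, define $z_j^2$ by
\begin{equation}
\varphi(s_j)=i\,f_s(s_j)\,z_j^2,\qquad j=1,\dots,4.
\label{phi}
\end{equation}
The eight residues of $\varphi/f$ are then $ic_jz_j^2$, and (\ref{quadrics})
holds by the residue theorem. The map $\varphi\mapsto(z_1^2,\dots,z_4^2)$ is an
injection between real spaces of dimension five. So every solution of
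(\ref{quadrics}) comes from a unique real quartic.

Let ${\cal X}^\circ\subset{\cal X}$ be the dense open set where $\varphi$ has four
distinct finite roots $q_1,\ q_2,\ q_3=-1/\bar q_1,\ q_4=-1/\bar q_2$, none of
them a root of $f$. By (\ref{phi}), real projective lines $z+t\tilde z$ on
(\ref{quadrics}) through $z\in{\cal X}^\circ$ correspond to polynomials
\begin{equation}
\Phi(s,t)=\varphi+t\varphi_1+t^2\varphi_2,\qquad
\varphi_1^2-4\varphi\varphi_2=cf,\quad c\in\R,
\label{Phi}
\end{equation}
with real quartics $\varphi_1,\varphi_2$ and $\varphi_1\notin\R\varphi$. The
values $\varphi_1(q_1),\varphi_1(q_2)$ can be prescribed arbitrarily, and they
determine $\varphi_1$ modulo $\varphi$. The quartic $\varphi_2$ exists exactly
when $\varphi_1(q_i)^2=cf(q_i)$ for $i=1,2$. Thus $c\ne0$, and we can scale $t$
so that $c=\pm1$. There remain eight choices, paired by $t\to-t$. Therefore
{\em exactly four real lines pass through each point of ${\cal X}^\circ$.}

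\begin{theorem}
On ${\cal X}^\circ$ the Legendre submanifold (\ref{model}) is Dupin with four
distinct curvature spheres, and its curvature circles are the lines
(\ref{Phi}). For each of them, in a suitable orthonormal basis,
\begin{equation}
\la A(t)\nu(s),\nu(s)\ra={\rm const}\cdot\Phi(s,t).
\label{APhi}
\end{equation}
None of the focal varieties is uniruled.
\end{theorem}

\begin{proof}
Take a line through $z\in{\cal X}^\circ$, and let $\tilde z\in{\cal X}$ lie on it.
The matrix $\Psi^\dagger\Psi$ is scalar on the span of $z,\tilde z$. By
polarization and (\ref{lagr}), $m=\Psi(z)^\dagger\Psi(\tilde z)$ belongs to
$\R+su(2)$, so $m^\dagger m=\det m$. It follows that
$$
\Psi(\tilde z)=\Psi(z)m+\beta\,\Psi_1,\qquad \beta\in\R,\quad \det m+\beta^2=1,
$$
where the columns ${\bf a}_1,{\bf b}_1$ of $\Psi_1$ complete ${\bf a},{\bf b}$
to a unitary basis. By linearity $\Psi_1$ is the same for the whole line. For
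$\omega={\bf a}\wedge{\bf b}+{\bf a}_1\wedge{\bf b}_1$ we get
$(\tilde{\bf a}\wedge\tilde{\bf b},\omega)=\det m+\beta^2=1$. By the Appendix,
all contact elements of the line belong to one sphere. So the line is a
curvature line, and its curvature sphere is constant along it.

Contact with this sphere is given by a real linear equation ${\bf b}=J{\bf a}$,
all of whose solutions satisfy (\ref{quadrics}). If two of the four lines
through $z$ had the same sphere, (\ref{quadrics}) would contain a plane through
$z$, hence infinitely many lines. So the four spheres are distinct, which
proves the first assertion.

Choose locally one of the four families of lines, with focal manifold $N$. On
the curve $Y:\ y^2=cf(s)$ of genus three consider the divisor
$D=\sum_{i=1}^4(q_i,\varphi_1(q_i))$. Along a line it becomes
$\sum(q_i(t),\Phi_t(q_i(t),t))$, a fibre of the rational function
$t=(y-\varphi_1)/2\varphi_2$. By Abel's theorem the map
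$$
\alpha=\sum_{i=1}^4\int^{q_i}\nu(s)\,\frac{ds}{y}\in\C^3
$$
is constant on the lines, so it is defined on $N$.

For a root $q$ of $\varphi$ consider the complex tangent vector
$\delta z_j=z_j/(s_j-q)$, $j=1,\dots,8$. It changes $\varphi$ by
$2\varphi/(s-q)$ and so moves only the root $q$. Thus $d\alpha(\delta)$ is a
nonzero multiple of $\nu(q)$, and $d\alpha$ identifies $TN\otimes\C$ with
$\C^3$. From (\ref{rows}),
$$
\delta{\bf b}-q\,\delta{\bf a}={\bf a},\qquad
\delta\bar{\bf a}+q\,\delta\bar{\bf b}=-\bar{\bf b}.
$$
Add a multiple of $z$ to make $\delta$ tangent to ${\cal X}$. Let $\perp$ denote
the component orthogonal to ${\bf a},{\bf b}$ (respectively, to
$\bar{\bf a},\bar{\bf b}$). The Legendre condition gives
$$
\delta({\bf a}\wedge{\bf b})=\delta{\bf a}^\perp\wedge({\bf b}-q{\bf a}),\qquad
\delta(\bar{\bf a}\wedge\bar{\bf b})
=(\bar{\bf a}+q\bar{\bf b})\wedge\delta\bar{\bf b}^\perp .
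$$
Both bivectors are decomposable. Their pairing is zero, because the covector
$\bar{\bf a}+q\bar{\bf b}$ annihilates $\delta{\bf a}^\perp$ and
${\bf b}-q{\bf a}$. So $\delta$ is null for the three forms
$\la d{\bf r},d{\bf r}\ra$, $\la d{\bf r},d{\bf n}\ra$,
$\la d{\bf n},d{\bf n}\ra$. Their span is Lie invariant, and by (\ref{dK}) it
contains $\la dK,dK\ra$ and $\la dK,d\xi\ra$.

We conclude that $\nu(q)$ is null for the metric of $N$ and for $A(t)$ whenever
$\Phi(q,t)=0$. As $f$ has simple roots, $\Phi$ has no factor depending on one
variable only. So $q$ varies with $t$, and the metric is proportional to the
standard one on $\C^3$. Complex conjugation in $TN\otimes\C$ acts on the null
cone by $q\to-1/\bar q$, so a multiple of $d\alpha$ is an isometry
$TN\to\R^3$. The point sphere of the contact element has homogeneous
coordinates quadratic in $t$, and modulo $K$ it is the null normal. Hence,
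after rescaling, $t$ is a parameter of the kind used in (\ref{spec}). Both
sides of (\ref{APhi}) have bidegree $(4,2)$, and the left one vanishes on
$\Phi=0$. This proves (\ref{APhi}).

A general point of the focal variety determines its conic of null normals.
By the injectivity of the complexified map (\ref{model}), it determines a line
on (\ref{quadrics}), and so the class of $D$ up to the hyperelliptic
involution. This is a rational map to the Kummer threefold ${\rm Jac}(Y)/\pm1$.
It is dominant because $d\alpha$ has rank three. The Kummer threefold has
Kodaira dimension zero, so a threefold dominating it is not uniruled.
\end{proof}

\noindent{\bf Remark 1.} The Kummer threefold of $Y$ lies on a quadric in
$\PP^7$ \cite{Stoll}, and its Fay trisecants are quadrisecants \cite{OPP}. We
expect these to be the Lie quadric and the contact elements of (\ref{model}).
We neither prove nor use this identification.

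\section{Focal manifolds with a nonsingular spectral curve}

Let $N=N_i$ be a focal manifold of an arbitrary Dupin hypersurface, with second
fundamental form $h$. By (\ref{dK}), the eigenvalues of $A=A_\xi$ are
$\kappa=1/(w^j-w^i)$, $j\ne i$, and
\begin{equation}
K_j=K_i+\xi/\kappa .
\label{Kj}
\end{equation}
Along a circle of the $j$-th family, $K_i$ traces a curve $\gamma\subset N$
whose unit tangent $v$ satisfies $Av=\kappa v$. We write a dot for the
derivative by arc length and put $k=\nabla_vv$. For any curve on $N$,
\begin{equation}
\dddot\gamma=\big[\nabla_vk-A_{h(v,v)}v\big]
+\big[(\nabla_vh)(v,v)+3h(v,k)\big].
\label{third}
\end{equation}
Our curve lies in the normal space of $N_j$ at the fixed point $K_j$, and
$\zeta=K_j-\gamma=\xi/\kappa$ is null. Differentiating $\la\zeta,\zeta\ra=0$
three times gives $\la\zeta,\dddot\gamma\ra=0$. Hence
\begin{equation}
\dddot\gamma\in{\rm span}(v,\xi).
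\label{span}
\end{equation}
In particular the cubic form $C(t;v)=\la(\nabla_vh)(v,v),\xi(t)\ra$ vanishes on
the eigenvectors of $A(t)$.

Assume from now on that $\Gamma$ is nonsingular at a point of $N$, and hence
nearby. It is a connected curve of genus four. Put $\chi=\det(\kappa-A)$. On
$\Gamma$ the adjugate of $\kappa-A$ equals $c\,vv^T$, where $v$ is an
eigenvector, and
\begin{equation}
\chi_\kappa=c\la v,v\ra,\qquad \chi_t=-c\la A'v,v\ra .
\label{chi}
\end{equation}
So $c\ne0$, and the eigendirection is unique and holomorphic on $\Gamma$. The
branch points of $t:\Gamma\to\PP^1$ are the points where $v$ is null. There
$\la A'v,v\ra\ne0$, and $\la v,v\ra$ vanishes to the order of branching
$m\in\{1,2\}$. We have $\sum m=12$. No branch value is real or infinite,
since a simple eigendirection of a real symmetric matrix is not null.

It also follows that the curve $\Phi(s,t)=\la A(t)\nu(s),\nu(s)\ra=0$ in
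$\PP^1\times\PP^1$ is nonsingular, for $\Phi=\Phi_s=0$ means that $\nu(s)$ is
an eigenvector. So the discriminant $f=\Phi_t^2-2\Phi\Phi_{tt}$ is a real octic
with {\em eight simple roots}. Using the normal basis $\xi,\xi',\xi''$, in
which $\la\xi,\xi''\ra=-1$, we find for any $v$
\begin{equation}
\la h(v,v),h(v,v)\ra=\la A'v,v\ra^2-2\la Av,v\ra\la A''v,v\ra .
\label{hh}
\end{equation}
For $v=\nu(s)$ this is $f(s)$.

\begin{lemma}
There are a unique function $\lambda$ and a unique traceless endomorphism $T$
of $TN$ such that, for all $t$ and $v$,
\begin{equation}
C(t;v)=3\det(v,Av,Wv),\qquad W=T+\lambda A'(t).
\label{C}
\end{equation}
The curves $\gamma$ satisfy $k=v\times Wv$.
\end{lemma}

\begin{proof}
Consider the map $W\mapsto3\det(v,Av,Wv)$ from matrices to cubic forms. If $W$
is in its kernel, then $Wv=\beta_0(v)v+\beta_1(v)Av$, where $\beta_0,\beta_1$
are regular on $\PP^2$ outside the finitely many eigendirections. So they are
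constant. The kernel is thus spanned by $I$ and $A$, and the rank is seven for
every $t\in\PP^1$. For real $t$ the image is the whole space of cubics
vanishing on the three eigenvectors, so it contains $C$.

As the rank never drops, $C=3\det(v,Av,Wv)$ has a solution $W_0$ polynomial in
$t$ (by the Smith normal form), and a solution $W_\infty$ polynomial in $1/t$.
Modulo scalar matrices, $W_0-W_\infty$ is a combination of the matrices $t^nA$,
$n\in{\mathbb Z}$. Terms with $n\ge0$ can be absorbed in $W_0$, and terms with
$n\le-2$ in $W_\infty$. This leaves $W_0-W_\infty={\rm const}\cdot A/t$, so $W_0$
has the required form. Uniqueness holds because the traceless part of $A$ has
degree exactly two. It implies that $\lambda$ and $T$ are real and analytic.

Along $\gamma$ the field $\zeta$ is parallel in the normal bundle and
$A_\zeta v=v$. Differentiating, we get $(\nabla_vA)v+(A-\kappa)k=0$. By the
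Codazzi equation and (\ref{C}),
$(\nabla_vA)v=\frac13{\rm grad}_v\,C=(A-\kappa)(Wv\times v)$. Hence
$k=v\times Wv$.
\end{proof}

Up to sign, $\lambda$ does not depend on the orientation or on the choice of
$t$, since a change of parameter replaces $\xi'$ by $\pm\xi'$ modulo $\xi$.

\begin{lemma}
At each branch point $\la Wv,v\ra=\epsilon\la A'v,v\ra$ with $\epsilon=\pm1$,
and
\begin{equation}
12\lambda=\sum m\epsilon .
\label{count}
\end{equation}
In particular $\lambda$ is locally constant. If $\lambda=\pm1$, then $T$ is
skew-symmetric.
\end{lemma}

\begin{proof}
Along $\gamma$ the normal $\xi'$ is parallel modulo $\xi$. Differentiating
$k=v\times Wv$, we find that the tangential part of (\ref{third}) equals,
modulo $v$,
\begin{equation}
P(t;v)=\la Wv,v\ra Wv-A_{h(v,v)}v+v\times Z,
\label{P}
\end{equation}
where
$$
Z=W(v\times Wv)+(\nabla_vT)v+d\lambda(v)A'v+\lambda(\nabla_vA)_{\xi'}v .
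$$
The vector $P$ is polynomial in $t$ and homogeneous cubic in $v$. By
(\ref{span}) it is proportional to $v$ on a real arc of $\Gamma$, hence on all
of $\Gamma$. So $\la P,v\ra$ is divisible by $\la v,v\ra$ on $\Gamma$. By
(\ref{hh}) this says that
\begin{equation}
\la Wv,v\ra^2-\la A'v,v\ra^2\quad\mbox{is divisible by }\la v,v\ra
\mbox{ on }\Gamma.
\label{div}
\end{equation}
The first assertion follows, and at a branch point
\begin{equation}
\epsilon=\lambda+\la Tv,v\ra/\la A'v,v\ra .
\label{eps}
\end{equation}

Let $S$ be the symmetric part of $T$, and replace $A(t)$ by $A(t)+\eta S$. The
discriminant of the characteristic polynomial has degree 12 in $t$, and its two
leading coefficients do not involve $\eta$. So the sum of the branch values
does not depend on $\eta$. Near a branch point the perturbed curve is a graph
$t=\tau(\kappa,\eta)$, and $\tau_\eta=-\la Sv,v\ra/\la A'v,v\ra$ as in
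(\ref{chi}). The sum of the nearby branch values is
$\frac1{2\pi i}\oint\tau\,d\log\tau_\kappa$, whose derivative at $\eta=0$ is
$m\tau_\eta$. Thus $\sum m\la Tv,v\ra/\la A'v,v\ra=0$, and (\ref{eps}) gives
(\ref{count}).

If $\lambda=\pm1$, every $\epsilon$ equals $\lambda$. The expression
(\ref{div}) factors as $\la Tv,v\ra\la(T+2\lambda A')v,v\ra$, and the second
factor is nonzero at the branch points. So $\la Tv,v\ra/\la v,v\ra$ is
holomorphic on $\Gamma$, hence constant. The map $v:\Gamma\to\PP^2$ has degree
six, since $\la v,v\ra$ has 12 zeros. It is at most two-to-one: a vector which
is an eigenvector for three values of $t$ is one for all $t$, and would make
$\Gamma$ reducible. So the image lies on no conic. Therefore $S$ is scalar,
and being traceless it is zero.
\end{proof}

\section{Comparison of two focal manifolds}

Let $N=N_i$ and $\tilde N=N_j$. Fix $x\in N$ and let $t$ vary. Then
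$\tilde\gamma=x+\xi/\kappa$ is a curve on $\tilde N$ of the kind considered in
section 3. The next two formulae require no assumption on the spectral curves.
The derivative by arc length on $\tilde\gamma$ is $\kappa\,d/dt$, and
$\dot{\tilde\gamma}=\xi'-(\kappa'/\kappa)\xi$. Since $\xi'''=0$,
\begin{equation}
\dddot{\tilde\gamma}\equiv-\kappa\kappa'''\xi\pmod{\dot{\tilde\gamma}}.
\label{F1}
\end{equation}
Let $v(t)$ be the unit eigenvector and $k(t)=\nabla_vv$. If $y$ is an
eigenvector with another eigenvalue $\kappa_1$, the Codazzi equation shows that
the derivative of $\kappa$ along $y$, with $\xi$ parallel, is
$(\kappa-\kappa_1)\la k,y\ra$. By (\ref{Kj}), the tangent vectors of $\tilde N$
orthogonal to $\tilde\gamma$ are therefore
$\hat y=y-\la k,y\ra\xi/\kappa$, where $y\in T_xN$, $y\perp v$. The vectors $v$
and $\xi$ are normal to $\tilde N$. For $y=y(t)\perp v(t)$ we obtain
\begin{equation}
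\dot{\hat y}\equiv\kappa\,\widehat{(y')^\perp}
-\kappa\la v',y\ra v-\la k',y\ra\xi\pmod{\dot{\tilde\gamma}},
\label{F2}
\end{equation}
where $\perp$ is the component orthogonal to $v$. Both formulae also hold with
$N$ and $\tilde N$ interchanged. In that case we write
$\tilde A,\tilde\kappa,e$ for the shape operator of $\tilde N$, its eigenvalue
corresponding to $K_i$, and the unit eigenvector.

Now let $N$ be as in Lemma 1. From (\ref{C}),
$$
C''=3\det(v,A''v,Tv)+3\lambda\det(v,A'v,A''v).
$$
Pairing (\ref{third}) with $\xi''$ and using (\ref{span}) and $k=v\times Wv$,
we get
\begin{equation}
\dddot\gamma\equiv-6\lambda\det(v,A'v,A''v)\,\xi\pmod{\dot\gamma}.
\label{F3}
\end{equation}
For $y\perp v$ we have $h(v,y)=\la A'v,y\ra\xi'-\la A''v,y\ra\xi$. So
(\ref{F3}) can be restated as follows. If $\eta$ is any unit normal orthogonal
to $\xi$, and $h(v,y)=\la p,y\ra\eta+\la p_1,y\ra\xi$ for $y\perp v$, then
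$\dddot\gamma\equiv\pm6\lambda\det(v,p,p_1)\xi$. This form does not depend on
the scale of $\xi$. If the spectral curves of $\tilde N$ are nonsingular, we
can apply it to $\tilde\gamma$, with $\eta=v$. Then (\ref{F1}) and (\ref{F2})
give
\begin{equation}
\kappa'''=\pm6\tilde\lambda\det(v,v',k').
\label{F4}
\end{equation}

\begin{lemma}
If the spectral curves of $N$ are nonsingular, then $\lambda\ne0$.
\end{lemma}

\begin{proof}
Suppose that $\lambda=0$, so that $W=T$. We shall show that $N$ contains a
circle in a general direction, and that this makes $f$ a square. By (\ref{F3})
and (\ref{F1}), $\tilde\kappa(t)$ is a polynomial of degree at most two.

We first check that $\det(e,e',e'')\not\equiv0$. Put $p=(A'v)^\perp$. The
normal $e$ of $N$ equals $\pm\xi'$ modulo $\xi$, so (\ref{F2}) gives
$p=\pm\tilde\kappa\,\widehat{e'}$ and
$$
\det(v,p,\nabla_vp)=\pm\tilde\kappa^3\det(e,e',e'').
$$
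On the other hand, $\nabla_vp\equiv\frac13{\rm grad}_v\,C'+Bk$ modulo $v$, where
$B=A'-\la A'v,v\ra I$ and $C'$ is the cubic form $3\det(y,By,Ty)$. Take a
positive orthonormal basis with $e_1=v$ and $p=|p|e_2$. Then
\begin{align*}
\tfrac13\la{\rm grad}_v\,C',e_3\ra
&=\det(e_3,p,Tv)+\det(v,Be_3,Tv)+\det(v,p,Te_3)\\
&=-|p|T_{11}-\la Bk,e_3\ra+|p|T_{33}.
\end{align*}
So, with $u=v\times A'v$,
$$
\det(v,p,\nabla_vp)=\la Tu,u\ra\la v,v\ra-\la Tv,v\ra\la u,u\ra .
$$
The right side is homogeneous in $v$ and continues to $\Gamma$. At a branch
point it equals $\epsilon\la A'v,v\ra^3\ne0$, which proves the claim.

Choose $\tilde x\in\tilde N$ where $\det(e,e',e'')\not\equiv0$, and rescale $e(t)$
to a polynomial vector without zeros. The adjugate of $\tilde\kappa-\tilde A$
has degree at most four and equals $c(t)\,ee^T$. Since $e(t)$ does not lie in a
plane, it has degree two and $c$ is a nonzero constant. Hence
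$\tilde\kappa-\tilde A$ has rank two for all $t\in\PP^1$.

Complexify $\tilde N$ near $\tilde x$. In homogeneous coordinates the map
$(\tilde x,t)\mapsto K_i$ is $\tilde\kappa K_j+\tilde\xi(t)$. It is holomorphic
near $\{\tilde x\}\times\PP^1$ and embeds this curve as a conic in the Lie
quadric. Its rank is at most three, by analytic continuation. Modulo $K_j$ and
$\tilde\xi$ its differential is
$(\tilde\kappa-\tilde A)d\tilde x+(dt+\cdots)\tilde\xi'$, where the dots are
linear in $d\tilde x$. So the rank is exactly three along the whole curve. Thus
the complexification of $N$ continues to a smooth threefold around the conic.
The normal bundle of the conic in it is
$\C^3/\C e(t)\cong\cO(1)\oplus\cO(1)$.

This bundle has $H^1=0$, so by Kodaira's theorem \cite{Kod} its sections form
the tangent space to a family of deformations of the conic inside the
threefold. The sections realize all 1-jets at a point. Hence the deformed
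curves realize an open set of pairs (point, direction). They have degree two,
so they are circles, that is, $\dddot\gamma\parallel\dot\gamma$. For them the
normal part of (\ref{third}) and (\ref{C}) give $h(v,k-v\times Tv)=0$.

For general $v$ the map $h(v,\cdot)$ is injective on $v^\perp$. Otherwise
$\det(v,A(0)v,A(t)v)\equiv0$, all $A(t)$ lie in the span of $I$ and $A(0)$ by
the proof of Lemma 1, and $\Gamma$ is reducible. So the general circle
satisfies $k=v\times Tv$, and the tangential part of (\ref{third}) gives
$P(v)\parallel v$. Here $P$ is the cubic (\ref{P}), now independent of $t$.
This holds for an open set of $v$, hence for all $v$. Taking the product with
$v=\nu(s)$, we obtain $f=\la T\nu,\nu\ra^2$. But $f$ has simple roots.
\end{proof}

\begin{lemma}
If the spectral curves of $N$ are nonsingular, then $\lambda=\pm1$.
\end{lemma}

\begin{proof}
Suppose not, so that $\lambda\ne0,\pm1$. We claim that
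$\det(v,A'v,A''v)\ne0$ at a branch point $(t_0,v)$. Note that $A'v$ is not
parallel to $v$ there. If the determinant vanished, then modulo $v$ we would
have $A(t)v\equiv\beta(t)A'(t_0)v$ for a quadratic $\beta$ with a simple zero at
$t_0$. The other zero gives a second branch point, with the same $v$ and the
opposite value of $\la A'v,v\ra$. Adding the two equations (\ref{eps}) gives
$2\lambda\in\{0,\pm2\}$, a contradiction.

By (\ref{F3}) and (\ref{F1}), the eigenvalue $\tilde\kappa(t)$ is therefore not
a quadratic polynomial. It is locally bounded and is $O(t^2)$ at infinity, so
it cannot be single-valued. Continuation in $t$ takes it to another eigenvalue
of $\tilde A$, which corresponds to some $K_l$ with $l\ne i,j$. By (\ref{Kj}),
every polynomial vanishing on $N_i$ then vanishes on $N_l$, so these two
manifolds have the same focal variety. Nonsingularity of the spectral curve is
a Zariski open condition on this variety. Hence it holds at a general point of
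$N_l$.

We now take $\tilde N=N_l$. By Lemma 2 the number $\tilde\lambda$ is constant.
Also $\kappa'''\not\equiv0$, since $\Gamma$ is irreducible. By (\ref{F4}) the
meromorphic function
$$
G=6\det(v,v',k')/\kappa'''
$$
is constant on $\Gamma$. Let us compute it at the branch points. For a matrix
$B$ put $[B]=\la Bv',v'\ra-\la Bv,v\ra\la v',v'\ra$, where $v$ is the unit
eigenvector. Differentiating $k=v\times Wv$ once and $Av=\kappa v$ three times,
we find
\begin{equation}
\det(v,v',k')=[W]+\lambda\la A''v,v'\ra,\qquad
\tfrac16\kappa'''=[A']+\la A''v,v'\ra .
\label{pert}
\end{equation}
At a branch point of order $m$, the function $u=\kappa-\kappa_0$ is a local
coordinate, and $t-t_0\sim u^{m+1}$. So $\kappa'''$ has a pole of order exactly
$3m+2$, and
$$
v=u^{-m/2}(v_0+O(u)),\qquad v'=u^{-3m/2-1}({\rm const}\cdot v_0+O(u)).
$$
Thus $\la A''v,v'\ra=O(u^{-2m-1})$. Since $\la A'v_0,v_0\ra\ne0$, the second
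equation (\ref{pert}) gives $\la v',v'\ra=O(u^{-2m-2})$. The matrix
$B=W-\epsilon A'$ satisfies $\la Bv_0,v_0\ra=0$ at the branch point, so
$[B]=O(u^{-3m-1})$. By (\ref{pert}), $G=\epsilon$ at this point.

All the signs $\epsilon$ are therefore equal, and (\ref{count}) gives
$\lambda=\pm1$, contrary to our assumption.
\end{proof}

\section{Classification}

By Lemmas 1, 2 and 4, a focal manifold with nonsingular spectral curves
satisfies
\begin{equation}
C(t;v)=3\det(v,Av,\theta\times v)\pm3\det(v,Av,A'v)
\label{final}
\end{equation}
for some vector field $\theta$. We shall see that this equation determines $N$
from its second fundamental form at one point.

\begin{theorem}
For a connected Dupin hypersurface in $E^5$ with four distinct principal
curvatures the following are equivalent:

\noindent {\rm (a)} at least one focal variety is not uniruled;

\noindent {\rm (b)} at least one curvature circle has a nonsingular spectral
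curve;

\noindent {\rm (c)} a Lie sphere transformation takes its Legendre lift onto an
open part of one of the submanifolds (\ref{model}).

\noindent Two submanifolds (\ref{model}) have Lie equivalent open parts if and
only if their sets $\{s_1,\dots,s_8\}$ differ by a rotation of the Riemann
sphere.
\end{theorem}

\begin{proof}
The implication (c) $\Rightarrow$ (a) is contained in Theorem 1.

\medskip
(a) $\Rightarrow$ (b). Suppose that all spectral curves of $N_i$ are singular.
We show that the focal variety of $N_j$ is uniruled for every $j\ne i$.
Consider the irreducible variety of triples $(x,t,\kappa)$, where $x$ lies in
the focal variety of $N_i$ and $\kappa$ continues the eigenvalue corresponding
to $K_j$. Take a smooth projective model of it on which the projection to $x$
is a morphism, and on which (\ref{Kj}) defines a morphism $F$ onto a smooth
projective model $V$ of the focal variety of $N_j$.

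A component $E$ of the fibre over a general $x$ has trivial normal bundle. It
is the normalization of a component of the spectral curve. Let $g$ be its
genus and $n$ its degree over the $t$-line. Then $g\le n$: indeed $g=0$ for
$n=1$, $g\le1$ for $n=2$, and $g\le3$ for $n=3$ because the curve is singular.

Let $d$ be the degree of the eigenvector map $v:E\to\PP^2$. At a point where
$t-t_0=u^r$, the product $\la v(u),v(u_1)\ra$ vanishes on the $r-1$ lines
$u_1=\varpi u$ with $\varpi^r=1$, $\varpi\ne1$, since eigenvectors with distinct
eigenvalues are orthogonal. So $\la v,v\ra$ vanishes there to order at least
$r-1$. It is not identically zero, and the Riemann--Hurwitz formula gives
$d\ge g-1+n$.

Along $E$ the differential $dF$ is generically surjective. Its kernel is a line
bundle with a nonzero map to the bundle of eigenlines, so it has degree at most
$-d$. Therefore
$$
\deg F^*TV|_E\ \ge\ 2-2g+d\ \ge\ n+1-g\ >\ 0 .
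$$
So a curve of negative canonical degree passes through a general point of $V$.
By the theorem of Miyaoka and Mori \cite{MM}, a smooth projective variety with
this property is uniruled.

\medskip
(b) $\Rightarrow$ (c). Let $\Gamma$ be nonsingular at $x\in N$, and let
$\Phi=\la A(t)\nu(s),\nu(s)\ra$. Its discriminant is a real octic with simple
roots. After a rotation they are of the form $s_1,\dots,s_8$ as in section 2.
After a shift of $t$, the polynomial $\Phi$ defines a line (\ref{Phi}) through
a point of ${\cal X}^\circ$. By Theorem 1, a focal manifold $N^0$ of
(\ref{model}) has the same $\Phi$ at some point, up to a constant factor. Its
spectral curve there is also nonsingular, so both $N$ and $N^0$ satisfy
(\ref{final}).

Write each manifold near its marked point as a graph $H=H_2+H_3+\cdots$ over
the tangent space $\R^3$, with values in $\R^{2,1}$. Here $H_2=h/2$ and
$H_3=\nabla h/6$ at the origin. Consider the conformal map
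$$
p\mapsto\frac{p+\la p,p\ra b}{1+2\la b,p\ra+\la b,b\ra\la p,p\ra}.
$$
For normal $b$ it adds $\la v,v\ra b$ to $H_2(v)$. For tangent $b$ it preserves
$H_2$ and adds to $\la H_3(v),\xi\ra$ the cubic
\begin{equation}
\la b,v\ra\la Av,v\ra-\la v,v\ra\la Av,b\ra=\det(v,Av,b\times v).
\label{gauge}
\end{equation}
So we can make $h$ traceless and $\theta$ zero at the origin. Since $\Phi$
determines the traceless part of $h$, a linear conformal map makes the two
terms $H_2$ equal. The reflection $v\to-v$ preserves $H_2$ and reverses $H_3$,
so we can also match the signs in (\ref{final}). The two graphs now agree to
third order.

Suppose that they differ, and let $R$ be the lowest homogeneous term of the
difference, of degree at least four. Fix a real $t$ and diagonalize $A(t)$ at
the origin, with distinct eigenvalues $\kappa_1,\kappa_2,\kappa_3$. The cubic
(\ref{gauge}) becomes $\sum_{i\ne j}(\kappa_i-\kappa_j)b_jv_i^2v_j$, which
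determines $b$. Subtract the two equations (\ref{final}) and take the terms of
lowest order. The differences of first and second derivatives of $H$ do not
contribute to them. So the derivatives of $\varrho=\la R,\xi(t)\ra$ satisfy
$$
\varrho_{iii}=0,\qquad\varrho_{123}=0,\qquad
\varrho_{iij}=(\kappa_i-\kappa_j)b_j\quad(i\ne j)
$$
for some polynomials $b_j$. Computing $\varrho_{iijj}$ in two ways gives
$\partial_ib_i=-\partial_jb_j$ for all $i\ne j$. Hence $\partial_ib_i=0$ and
$\varrho_{iijj}=0$. So all fourth derivatives of $\varrho$ vanish, and
$\varrho=0$. As $t$ is arbitrary, $R=0$.

Thus $N=N^0$ near the marked point. The contact elements of both hypersurfaces
are null normal lines of this manifold, and (\ref{model}) contains all of them.
So an open part of our Legendre submanifold lies in the compact analytic
submanifold (\ref{model}). By analyticity, all of it does.

\medskip
Finally, by (\ref{Phi}) and (\ref{APhi}) the set $\{s_1,\dots,s_8\}$ is
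recovered up to rotation from the traceless part of $h$ at any general point
of any focal manifold. So it is a Lie invariant. Conversely, congruent sets
give the same polynomials $\Phi$ up to rotation, and the argument just given
shows that the hypersurfaces are Lie equivalent.
\end{proof}

\noindent{\bf Remark 2.} Theorem 1 and the proof of (a) $\Rightarrow$ (b) show
that for (\ref{model}) the general circle of each family has a nonsingular
spectral curve. This has three consequences.

First, no eigendirection of $A(t)$ is independent of $t$. So no two principal
directions span an integrable distribution, and there are no curvature line
coordinates.

Second, no focal manifold lies in a subspace of codimension two in $\PP^7$, for
then all $A(t)$ would lie in the span of $I$ and one matrix. By Pinkall's
criterion \cite{P2}, this means that the hypersurfaces are irreducible.

Third, the Lie curvature $(\kappa_1-\kappa_2)/(\kappa_1-\kappa_3)$ is not
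constant. At a branch point it tends to $0$, $1$ or $\infty$ if $m=1$, and to a
non-real number if $m=2$.

\section{Appendix: contact elements and spheres in terms of $\Lambda^2\C^4$}

Let $(\ ,\ )$ be the standard Hermitian product on $\C^4$ and on
$\Lambda^2\C^4$. Let $\la Z_1,Z_2\ra=Z_1\wedge Z_2\in\Lambda^4\C^4=\C$ be the
Pl\"ucker product. The equation $(Z_1,Z_2)=\la Z_1,Z_2^*\ra$ defines an
antilinear involution $Z\mapsto Z^*$, whose fixed space is a Euclidean $\R^6$.

For orthonormal ${\bf a},{\bf b}$ the bivector
$Z=\sqrt2\,{\bf a}\wedge{\bf b}$ satisfies $\la Z,Z\ra=0$ and $(Z,Z)=2$. So
$Z={\bf r}+i{\bf n}$ with orthonormal ${\bf r},{\bf n}\in\R^6$, which is a
contact element of $S^5$. It determines the pair ${\bf a},{\bf b}$ up to
$SU(2)$. Computing $(dZ,Z)$ in two ways gives the contact form:
$$
(d{\bf a},{\bf a})+(d{\bf b},{\bf b})=-i\la d{\bf r},{\bf n}\ra .
$$

The oriented sphere with centre ${\bf p}\in S^5$ and radius $\rho$ consists of
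the contact elements with ${\bf r}\cos\rho+{\bf n}\sin\rho={\bf p}$. In terms of
$\omega=\sqrt2\,e^{i\rho}{\bf p}$ this condition reads
$$
({\bf a}\wedge{\bf b},\ \omega)=1 .
$$
For any unitary basis the bivector $\omega=e_1\wedge e_2+e_3\wedge e_4$ has
this form, $e^{2i\rho}$ being the determinant of the basis. In this basis
$({\bf a}\wedge{\bf b},\omega)=({\bf b},J{\bf a})$, where
$J{\bf a}=(-\bar a_2,\bar a_1,-\bar a_4,\bar a_3)$. So the contact element
belongs to the sphere $\omega$ if and only if ${\bf b}=J{\bf a}$. Note that
$J{\bf a}$ is always orthogonal to ${\bf a}$ and has the same length.

\end{document}
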